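\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bP}{{\mathbf{P}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSL}{\operatorname{L}}
\let\eps=\epsilon
\let\la=\lambda
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Coprime commutators in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumyatsky conjectured that every element of a finite non-abelian simple group
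is the commutator of two elements of coprime orders. We prove this for all but
finitely many simple groups. It was previously known for the alternating
groups, the groups $\PSL_2(q)$ and the Suzuki groups. In most cases one of the
two elements has order a Zsigmondy prime, and the other is shown to avoid that
prime by means of character estimates, a monodromy argument, or an explicit
construction.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Call an element of a finite group $G$ a \emph{coprime commutator} if it equals
$[b,a]$ for some $a,b\in G$ of coprime orders. We prove:

\begin{thm} \label{thm:main}
 There is a constant $C$ such that every element of a finite non-abelian
 simple group of order greater than $C$ is a coprime commutator.
\end{thm}

Shumyatsky \cite{Sh} conjectured that this holds with no condition on the
order. Theorem~\ref{thm:main} settles his conjecture apart from finitely many
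groups. We do not compute $C$, and we prove nothing about the remaining
groups, which include the sporadic ones.

The conjecture strengthens that of Ore, proved by
Liebeck--O'Brien--Shalev--Tiep \cite{LOST}. To our knowledge it had been
established for three infinite families: the alternating groups \cite{Sh}, the
groups $\PSL_2(q)$ by Pellegrini--Shumyatsky \cite{PS} (see also \cite{KKM}),
and the Suzuki groups by Zini \cite{Zi}. Thus no family of Lie rank greater
than one had been treated. By \cite{Sh} and the classification,
Theorem~\ref{thm:main} follows from the next two results.

\begin{thm} \label{thm:bounded}
 For each $n$ there is $q_0$ such that every element of a simple group of Lie
 type of rank at most $n$ over a field of size at least $q_0$ is a coprime
 commutator.
\end{thm}

\begin{thm} \label{thm:large}
 There is $N_0$ such that every element of a simple classical group of
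 dimension $N\ge N_0$, over any finite field, is a coprime commutator.
\end{thm}

Our starting point is the method of Guralnick--Malle \cite{GM}. They work with
elements whose order is a Zsigmondy prime, or is divisible by one. Such
elements lie in few subgroups and have small character values, so that
structure constants can be estimated. We take $b$ of Zsigmondy prime order $r$
and solve $g=b^{-1}b^a$. The new difficulty is that the order of $a$ must be
prime to $r$. The structure constant does not see $a$, and for the same reason
the work on Thompson's conjecture \cite{EG,LT2,LWZ} does not give our result.
One may replace $a$ by any element of $C_G(b)a$, but a whole coset of a Sylow
$r$-subgroup can consist of elements of order divisible by $r$ \cite{GG}.

As in Larsen--Shalev--Tiep \cite{LST}, there are three situations. In bounded
rank, the structure constants over large fields show that the variety of
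solutions is irreducible. A monodromy argument then moves $a$ out of the
conjugates of the torus containing $b$. In large rank, for $g$ of large
support, we weight the structure constant by a permutation character evaluated
at $a$. The resulting sum has non-negative coefficients, and this is enough to
estimate it. For $g$ of small support the character bounds are too weak, and
we construct solutions by linear algebra.

Section~\ref{sec:zsig} introduces the elements $b$ and disposes of some
special $g$. Theorem~\ref{thm:bounded} is proved in Section~\ref{sec:bounded}.
Section~\ref{sec:support} treats elements of large support, and
Sections~\ref{sec:unitary} and~\ref{sec:orth} those of small support, which
completes the proof of Theorem~\ref{thm:large}.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. An element is
\emph{$r$-singular} if $r$ divides its order. The property of being a coprime
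commutator is preserved by homomorphisms, in particular by automorphisms.

\section{Zsigmondy primes} \label{sec:zsig}

A \emph{Zsigmondy prime} for $(q,e)$ is a prime modulo which $q$ has order
$e$. One exists if $e\ge3$ and $(q,e)\ne(2,6)$. Let $G=\bG^F$ with $\bG$
simple, simply connected and not of type $A_1$. Let $r$ be a Zsigmondy prime
for $(q,e)$, with $e$ as in Table~\ref{tab:e}. For ${}^2B_2(q^2)$,
${}^2G_2(q^2)$ and ${}^2F_4(q^2)$ let $r$ be a prime divisor of
$q^2+\sqrt2q+1$, $q^2+\sqrt3q+1$ and $q^4+\sqrt2q^3+q^2+\sqrt2q+1$
respectively.

\begin{table}[htbp]
\caption{The choice of $e$} \label{tab:e}
\[\begin{array}{|l|c||l|c|}
\hline
 G& e& G& e\\ \hline\hline
 A_{n-1}& n& G_2& 6\\
 {}^2A_{n-1},\ n\text{ odd}& 2n& {}^3D_4,\ F_4& 12\\
 {}^2A_{n-1},\ n\text{ even}& 2n-2& E_6& 9\\
 B_n,\ C_n,\ {}^2D_n& 2n& {}^2E_6,\ E_7& 18\\
 D_n& 2n-2& E_8& 30\\ \hline
\end{array}\]
\end{table}

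These primes belong to the tori used in \cite[\S\S2--3]{GM}, and the following
properties are well known.

\begin{lem} \label{lem:zsig}
 The Sylow $r$-subgroups of $G$ are cyclic, and an element $b$ of order $r$ is
 regular semisimple. Hence every $r$-singular element is conjugate into the
 torus $C_G(b)$. If $G$ is classical, the stabilizer of a singular $1$-space
 has order prime to $r$.
\end{lem}

Here all vectors of a linear or symplectic space count as singular. Some
elements can be handled directly.

\begin{lem} \label{lem:easy}
 The following are coprime commutators:
 \begin{enumerate}[\rm(a)]
  \item the elements of a subgroup $A$ normalized by an element $t$ of order
   prime to $|A|$ with $C_A(t)=1$;
  \item transvections in $\SL_N(q)$ for $N\ge6$, and elements $g$ of
   $\SU_N(q)$, $\Sp_N(q)$ or $\Omega^{(\pm)}_N(q)$ for which $(g-1)V$ is
   totally singular of dimension at most $N/2-4$;
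  \item elements of $\Omega_N(q)$, $Nq$ odd, which are negatives of
   reflections;
  \item involutions in $\Sp_N(q)$, $q$ odd, whose $(-1)$-eigenspace has
   dimension at most $N/2$.
 \end{enumerate}
\end{lem}

\begin{proof}
In (a) the map $x\mapsto[t,x]$ from $A$ to $A$ is injective, hence onto.

In (b), with respect to a suitable decomposition $V=M\oplus V'\oplus M'$ with
$\dim M=\dim M'=k\ge3$ odd, $g$ lies in the abelian unipotent group $A$ of
elements $1+X$ with $X(M\oplus V')=0$ and $XM'\le M$. Let $t\in\SL_k(q)$ have
order a Zsigmondy prime for $(q,k)$ and eigenvalue $\zeta$. Let it act
naturally on $M$, dually on $M'$ and trivially on $V'$. Its eigenvalues on $A$
have the form $\zeta^{q^i+q^j}$. None of them is $1$, as $k$ is odd. So (a)
applies.

In (c) let $g$ fix the nonsingular vector $v$. As $g$ has trivial spinor norm,
$v$ extends to an orthogonal basis of vectors of equal norm. Apply (a) to the
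group of even sign changes and an $N$-cycle.

For (d) it suffices to write $z=\operatorname{diag}(-I_2,I_2)\in\Sp_4(q)$ as
the commutator of an element of order $5$ and a $2$-element. The proof of (c)
does this for the image of $z$ in $\Omega_5(q)$, and $z$ is conjugate to $-z$.
\end{proof}

We also need the Gauss decomposition of Ellers--Gordeev \cite[Thm.~1]{EG}.

\begin{thm}[Ellers--Gordeev] \label{thm:EG}
 Let $G$ be a finite quasi-simple group of Lie type with opposite Borel
 subgroups $TU$ and $TU^-$. Let $\Gamma=\langle G,\sigma\rangle$, where
 $\sigma$ normalizes $G$ and acts as a diagonal automorphism with respect to
 $T$. If $g\in\sigma G$ is not central in $\Gamma$ and $h\in\sigma T$, then
 some $G$-conjugate of $g$ lies in $U^-hU$.
\end{thm}

\section{Groups of bounded rank} \label{sec:bounded}

Let $G=\bG^F$, $r$ and $b$ be as in Lemma~\ref{lem:zsig}, with $\bG$ defined
over $\Bbbk=\overline{\FF}_p$. Put $\bT=C_\bG(b)$, with root system $\Phi$ and
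Weyl group $W$. Fix $g\in G$ whose semisimple part $s$ is not central.

\subsection{Fixed points on flag varieties}

\begin{lem} \label{lem:codim}
 Let $\bP$ be a parabolic subgroup whose Levi factor $\bL$ has center of
 dimension $k>0$. Then the fixed point variety of $g$ on $\bG/\bP$ has
 codimension greater than $k$, unless $g$ is semisimple and the root systems
 of $\bG$ and $C_\bG(g)$ have types $(A_n,A_{n-1})$ or $(B_n,D_n)$.
\end{lem}

\begin{proof}
Take $\bT\le\bL$. Each component of $(\bG/\bP)^s$ is a flag variety of
$C_\bG(s)$. Its codimension is the number $\delta(\bL)$ of pairs $\pm\beta$ of
roots outside $\Phi_\bL\cup\Psi$, where $\Psi=\{\alpha\mid\alpha(s')=1\}$ for
some conjugate $s'\in\bT$ of $s$. The root subgroups outside $\bL$ generate
$\bG$, so $\delta(\bL)\ge1$. Adjoining such a $\beta$ to the span of
$\Phi_\bL$ lowers $k$ by one and $\delta$ by at least one. Hence
$\delta(\bL)\ge k$, and equality is possible only if
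$$\Phi=\Phi_0\cup\Psi\cup\{\pm\beta\},\qquad\beta\notin\Phi_0\cup\Psi,$$
with $\Phi_0$ the set of roots in some hyperplane. Assume this.

Let $R$ be the set of roots in a plane through $\beta$. At most one pair of
$R$ lies in $\Phi_0$, and $\beta$ is not an integral combination of $\Psi$. So
$R$ is not of type $G_2$. If it has type $A_2$, then one of the other two
pairs lies in $\Phi_0$ and one in $\Psi$. If it has type $B_2$, then $\beta$
is short, the long roots lie in $\Psi$ and the other short pair in $\Phi_0$.

For $\Phi=B_n$ this gives $\Psi=D_n$. For $F_4$ and $C_n$, $n\ge3$, we may
write $\beta=e_1-e_2$ in a subsystem $C_3$. Then $2e_1,2e_2\in\Psi$ and
$e_1+e_2\in\Phi_0$, and by symmetry $e_1-e_3\in\Psi$. Thus $e_1+e_3\in\Psi$,
so $e_2\pm e_3\in\Phi_0$. This forces $\beta\in\Phi_0$, a contradiction.

Let $\Phi$ be simply laced of rank $n$ and Coxeter number $h$. The roots
$\gamma$ with $(\gamma,\beta)=1$ form $h-2$ pairs $\{\gamma,\beta-\gamma\}$.
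In each choose $\gamma\in\Phi_0$, so that $\gamma(s')=\beta(s')$. Let
$\gamma\ne\gamma'$ be two chosen roots. If $(\gamma,\gamma')=-1$ then
$\beta=\gamma+\gamma'\in\Phi_0$. If $(\gamma,\gamma')=0$ then
$\gamma+\gamma'-\beta$ is a root orthogonal to $\beta$ outside
$\Phi_0\cup\Psi$. Both are impossible. So $\beta$ and the chosen roots have
mutual inner products $1$ and are linearly independent. Thus $h-1\le n$,
whence $\Phi=A_n$, and the roots $\beta-\gamma$ generate $\Psi=A_{n-1}$.

Finally, suppose that $(\Phi,\Psi)$ is one of these two pairs and that the
unipotent part $u$ of $g$ is nontrivial. A component of codimension $k$ has
positive dimension, and dimension $2$ if $\Phi=B_2$. The derived group of
$C_\bG(s)$ is simple, except for $\Phi=B_2$, where it has type $A_1^2$. So $u$
acts nontrivially on that component.
\end{proof}

\subsection{The variety of solutions}
We exclude the exceptional element of type $(B_n,D_n)$ in
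Lemma~\ref{lem:codim}, and set
$$Z=\{(x,a)\in\bG\times\bG\mid[b,a]=g^x\}.$$

\begin{prop} \label{prop:irred}
 The variety $Z$ is irreducible.
\end{prop}

\begin{proof}
First let $g$ be the exceptional element of type $A_n$. Its conjugates have
the form $g'=\la(1+w\otimes\varphi)$, where $\la\ne1$ has order prime to $r$.
Then $b$ and $\la^{-1}b$ have no common eigenvalue. In an eigenbasis of $b$,
the condition that $bg'$ have the characteristic polynomial of $b$ prescribes
nonzero values for all the products $w_i\varphi_i$. So these $g'$ form one
$\bT$-orbit, and $Z$ is an orbit of the connected group
$\bT\times\bT\times C_\bG(g)$.

Otherwise we count points. Let $H=\bG(Q)$ be the fixed group of a power of $F$
which is a split Frobenius map on $\bT$. The character formula for structure
constants gives
$$|Z(\FF_Q)|=|H|\sum_{\chi\in\Irr(H)}|\chi(b)|^2\frac{\chi(g)}{\chi(1)}.$$
As $b$ is regular, $\chi(b)$ is the value at $b$ of the Harish-Chandra
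restriction of $\chi$ to $T=\bT(Q)$. So $|\chi(b)|\le|W|$, and $\chi(b)=0$
unless $\chi$ is one of the at most $|W|$ constituents of some
$R_T^H(\theta)$.

Let $W(\theta)$ be the stabilizer of $\theta$, and $k$ the dimension of its
fixed space in the reflection representation. For given $k$ there are $O(Q^k)$
characters $\theta$. If $k=0$ and $\chi\ne1$, then
$|\chi(g)|/\chi(1)=O(Q^{-1/2})$ by Gluck \cite{Gl}. If $k>0$, then $W(\theta)$
lies in the Weyl group of a split Levi subgroup $L$ with $k$-dimensional
center. Both $R_T^L(\theta)$ and $R_T^H(\theta)$ have norm $|W(\theta)|$, so
$\chi$ is induced from a parabolic subgroup $P$ with Levi factor $L$. Hence
$|\chi(g)|/\chi(1)$ is at most the fixed point ratio of $g$ on $H/P$, which is
$O(Q^{-k-1})$ by Lemma~\ref{lem:codim}.

Thus $|Z(\FF_Q)|\sim Q^{\dim\bG}$. By the Lang--Weil estimate, $Z$ has exactly
one component of dimension at least $\dim\bG$. It has no others, being a fibre
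of a morphism $\bG\times\bG\to\bG$.
\end{proof}

Let $\tilde Z$ consist of the triples $(x,a,t)$ with $(x,a)\in Z$ and $t$ a
regular element of $\bT$ conjugate to $a$. It is a $W$-torsor over an open
subset of $Z$, pulled back from $\bT/W$.

\begin{lem} \label{lem:mono}
 The variety $\tilde Z$ is non-empty, and the stabilizer in $W$ of each of its
 irreducible components contains a reflection.
\end{lem}

\begin{proof}
Let $\Omega=\bU^-\bT\bU$ be a big cell and $n\in N_\bG(\bT)$. By
Theorem~\ref{thm:EG}, applied to $\bG(Q)$, some conjugate of $g$ equals
$ub^{-1}b^nv$ with $u\in\bU$ and $v\in\bU^-$. Since $b$ is regular,
$ub^{-1}=(b^{-1})^{u_1}$ and $b^nv=b^{nv_1}$ with $u_1\in\bU$, $v_1\in\bU^-$.
So $[b,nv_1u_1^{-1}]$ is conjugate to $g$, and $Z$ has a point with
$a\in n\Omega$. The same holds with $\Omega^n$ in place of $\Omega$. Let $n$
represent the reflection in a simple root $\alpha$. As $Z$ is irreducible, it
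has a smooth point $(x,a)$ with $a\in\Omega\cap n\Omega\cap\Omega n$.

Let $\bL\mathbf R$ and $\bL\mathbf R^-$ be the opposite minimal parabolic
subgroups for $\alpha$, and write $a\in\mathbf R^-\ell\,\mathbf R$ with
$\ell\in\bL$. Then $\ell$ acts on the flag variety of $\bL$ as
$\xi\mapsto(A\xi+B)/(C\xi+D)$ with $ABC\ne0$. For an indeterminate $z$, the
fixed points of $\alpha^\vee(z)\ell$ are the roots of
\begin{equation} \label{eq:quad}
 \xi(C\xi+D)-z^2(A\xi+B).
\end{equation}
The fraction $\xi(C\xi+D)/(A\xi+B)$ is reduced and has a simple pole. So
\eqref{eq:quad} is irreducible over $\Bbbk(z)$. It is separable since $A\ne0$.

Let $\mathcal O=\Bbbk(z)[[\tau]]$, with fraction field $\mathcal K$. Choose a
cocharacter $\mu$ which is zero on $\alpha$ and negative on the other simple
roots, and put $y=\mu(\tau)\alpha^\vee(z)$. Then $(x,ya)$ is a smooth
$\mathcal K$-point of $Z$. For $u\in\mathbf R(\mathcal O)$ we have
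$u^ya\equiv a\pmod\tau$. The map sending $u$ to the $\mathbf R$-component of
$u^ya$ is a $\tau$-adic contraction. Its fixed point satisfies
$u(ya)u^{-1}\in\mathbf R^-y\ell'$, where $\ell'\in\bL(\mathcal O)$ reduces to
$\ell$. So $ya$ and $y\ell'$ have the same image in $\bT/W$.

By \eqref{eq:quad}, $y\ell'$ is regular semisimple in $\bL$ and lies in a
non-split torus over $\mathcal K$. The roots outside $\bL$ take values of
nonzero valuation on it, so it is regular in $\bG$. Hence the Galois group of
$\mathcal K$ moves some point of the fibre of $\tilde Z$ over $(x,ya)$ by a
reflection. It preserves the unique component through that point. All
components are $W$-conjugate, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By \cite{PS} we may exclude type $A_1$. For large $q$ the simple group is
$G/Z(G)$, and a maximally split torus contains regular elements. So unipotent
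elements are covered by Lemma~\ref{lem:easy}(a). The excluded element of type
$B_n$ is covered by Lemma~\ref{lem:easy}(c).

For any other $g$, let $Y$ be a component of $\tilde Z$. There is $w\in W$
with $wF(Y)=Y$, and by Lemma~\ref{lem:mono} we may take $w$ of sign $-1$. The
irreducible variety $Y$ is defined by equations and inequations whose number
and degrees are bounded in terms of the rank. So $wF$ has a fixed point
$(x,a,t)\in Y$ once $q$ is large in terms of the rank. This is the Lang--Weil
estimate if $F$ is a Frobenius map. For the Suzuki and Ree groups it is
Hrushovski's twisted form of that estimate \cite[Thm.~1.1]{Hr} (see also
\cite{SV}), applied to the graph of the special isogeny.

Now $x,a\in G$, and $a$ is regular in a torus obtained from $\bT$ by twisting
with an element of sign $-1$. That torus is not $G$-conjugate to $\bT$. By
Lemma~\ref{lem:zsig} the order of $a$ is prime to $r$, and $g^x=[b,a]$.
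\end{proof}

\section{Elements of large support} \label{sec:support}

\subsection{A weighted character formula}
Let $H$ be a subgroup of a finite group $G$ and $\pi=1_H^G$. For
$\chi\in\Irr(G)$ define a class function by
$$W_\chi(x)=\frac{\chi(1)}{|G|}\sum_{a\in G}\pi(a)\chi([x,a]).$$
For $H=G$ this is $|\chi(x)|^2$, the weight in the usual structure constant.

\begin{lem} \label{lem:W}
 \begin{enumerate}[\rm(a)]
  \item We have $0\le W_\chi\le\chi(1)^2$ and $W_1=1$.
  \item $W_\chi$ is a linear combination of the irreducible constituents of
   $\chi\bar\chi$, and its mean value is $\langle\pi,\chi\bar\chi\rangle$.
  \item $\sum_\chi W_\chi(x)\le|C_G(x)|\,\pi(1)$.
  \item If $\sum_\chi W_\chi(b)\bar\chi(g)/\chi(1)\ne0$, then $g$ is conjugate
   to $[b,a]$ for some $a$ in a conjugate of $H$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be a unitary representation affording $\chi$. Then
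$W_\chi(x)/\chi(1)$ is the average, over the conjugates $H'$ of $H$, of
$$\frac1{|H'|}\sum_{h\in H'}\tr\big(\rho(x)^*\rho(x^h)\big)
  =\Big\|\frac1{|H'|}\sum_{h\in H'}\rho(x^h)\Big\|^2.$$
The equality holds because averaging over $H'$ is an orthogonal projection for
the Hilbert--Schmidt norm. This gives (a). The function
$x\mapsto\chi([x,a])$ is a matrix coefficient of $\rho\otimes\bar\rho$ with
mean $|\chi(a)|^2/\chi(1)$, whence (b). By column orthogonality, the sum in
(c) is $\sum_{a\in C_G(x)}\pi(a)$, and the sum in (d) is
$|g^G|^{-1}\sum\pi(a)$, taken over all $a$ with $[b,a]\in g^G$.
\end{proof}

\subsection{The classical groups}
From now on $G$ is one of $\SL_N(q)$, $\SU_N(q)$, $\Sp_N(q)$,
$\Omega_N^\pm(q)$, or $\Omega_N(q)$ with $Nq$ odd, and $V$ is its natural
module. ``For large $N$'' means for $N$ above a constant independent of $q$.
The \emph{support} $s(g)$ is the least rank of $g-\la$ for a scalar $\la$. We
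use three known estimates.
\begin{enumerate}[(E1)]
 \item There is an absolute constant $c>0$ such that
  $|\chi(g)|\le\chi(1)^{1-c\log|g^G|/\log|G|}$ for all $\chi\in\Irr(G)$ and
  $g\in G$ (Larsen--Tiep \cite{LT1}).
 \item For each $\eps>0$ there is $\delta>0$ such that, for large $N$,
  $|C_G(x)|\le|G|^\delta$ implies $|\chi(x)|\le\chi(1)^\eps$ for all $\chi$
  (Guralnick--Larsen--Tiep \cite{GLT1,GLT2}).
 \item For each $\eps>0$, $\sum_{\chi\ne1}\chi(1)^{-\eps}\to0$ as
  $N\to\infty$, uniformly in $q$ (Liebeck--Shalev \cite{LS}).
\end{enumerate}

\begin{prop} \label{prop:largesupp}
 For large $N$, every $g\in G$ with $s(g)\ge N/100$ is a coprime commutator.
\end{prop}

\begin{proof}
Put $k=\lfloor N/200\rfloor$. As $s(g)\ge2k$, we can successively choose
$v_1,\ldots,v_k$ such that the $2k$ vectors $v_i,gv_i$ are independent. By
Witt's theorem, the pointwise stabilizer of the $v_i$ moves the tuple $(gv_i)$
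to at least $q^{k(N-10k)}$ tuples. So $\log|g^G|/\log|G|$ is bounded below,
and (E1) gives $|\chi(g)|\le\chi(1)^{1-\sigma}$ for an absolute $\sigma>0$.

Let $b$ have order $r$ as in Lemma~\ref{lem:zsig}, and let $H$ be the
stabilizer of a singular $1$-space. Both $|C_G(b)|$ and $\pi(1)$ are at most
$q^{2N}$. Since $r\nmid|H|$, it suffices by Lemma~\ref{lem:W}(d) to show that
\begin{equation} \label{eq:sum}
 \sum_{\chi\ne1}W_\chi(b)\chi(1)^{-\sigma}<1.
\end{equation}
By Lemma~\ref{lem:W}(a),(c), the characters of degree greater than
$D=q^{5N/\sigma}$ contribute at most $q^{-N}$.

Let $\eps=\sigma/9$ and take $\delta$ from (E2). By (E3), $G$ has at most
$2|G|^{\delta/2}$ classes. So the proportion $\beta$ of elements with
$|C_G(x)|>|G|^\delta$ is at most $2|G|^{-\delta/2}$, and $\pi(1)D^4\beta\le1$
for large $N$. Let $d=\chi(1)\le D$. Separating off these elements, we get
$$\langle\pi,\chi\bar\chi\rangle\le d^{2\eps}+\pi(1)d^2\beta\le2d^{2\eps}.$$
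As $W_\chi\ge0$, each constituent $\eta$ of $\chi\bar\chi$ likewise satisfies
$$|\langle W_\chi,\eta\rangle|
  \le d^{2\eps}\langle\pi,\chi\bar\chi\rangle+d^4\beta\le3d^{4\eps}.$$
There are at most $2d^{2\eps}$ such $\eta$ by (E3), and
$|\eta(b)|\le d^{2\eps}$ by (E2). Hence $W_\chi(b)\le6d^{8\eps}$. These $\chi$
therefore contribute at most $6\sum_{\chi\ne1}\chi(1)^{-\eps}$, and
\eqref{eq:sum} follows from (E3).
\end{proof}

In the remaining sections $g=\la g_0\in G$, where $g_0-1$ has rank $s$ with
$1\le s<N/100$. If $V$ carries a form then $g_0$ is an isometry, because the
$\la$-eigenspace of $g$ is not totally isotropic. We work modulo $Z(G)$, so we
assume that $\la=1$ or that the scalar $\la$ does not lie in $G$.

The \emph{Wall form} \cite{Wa} of an isometry $y$ is the nondegenerate form on
$(y-1)V$ given by $B_y((y-1)x,w)=(x,w)$. In the symmetric and hermitian cases
\begin{equation} \label{eq:wall}
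 B_y(w,w')+\overline{B_y(w',w)}=-(w,w').
\end{equation}
If $y$ preserves a quadratic form $Q$, then $B_y(w,w)=-Q(w)$.

\section{Linear, unitary and symplectic groups} \label{sec:unitary}

Here $G$ is $\SL_N(q)$, $\SU_N(q)$, or $\Sp_N(q)$ with $q$ odd. Let $K$ be
$\FF_q\times\FF_q$, $\FF_{q^2}$ or $\FF_q$ respectively, with its natural
involution. In the linear case we replace $V$ by $V\oplus V^*$, a free
hermitian $K$-module of rank $N$ with isometry group $\GL_N(q)$. Ranks,
independence and characteristic polynomials refer to $K$. Let $I$ be the
isometry group and $\psi$ a nontrivial additive character of $\FF_q$. Put
$\varepsilon=-1$ in the unitary case and $\varepsilon=1$ otherwise.

In the first two cases let $E_0=\FF_{q^N}$, $E=K\otimes E_0$ and $\delta=1$.
In the third let $E_0=\FF_{q^{N/2}}$, $E=\FF_{q^N}$ and
$\bar\delta=-\delta\ne0$. The bar denotes the involution of $E$ over $E_0$. We
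identify $V$ with $E$ so that $(x,y)=\Tr_{E/K}(\delta x\bar y)$. Then
$T=\{t\in E\mid t\bar t=1\}\le I$ is cyclic of order $|E_0|\pm1$, and $t-1$ is
a unit for $1\ne t\in T$.

Call $c\in I$ \emph{toral} if it is conjugate to an element of $T$ generating
$E$ over $K$. This depends only on the characteristic polynomial $f_c$, and
implies that $C_I(c)$ is conjugate to $T$. Two such polynomials are equal or
coprime. For large $N$, there are at least three of them for each determinant
occurring in $I$.

In this section $r$ is a prime modulo which $\varepsilon q$ has order $N$, and
$b\in T$ has order $r$. Then $b\in G$ is toral, and every $r$-singular element
of $I$ is conjugate into $T\setminus\{1\}$.

\subsection{Products of pseudo-reflections}
A \emph{pseudo-reflection} is an isometry
$\rho_{\gamma,v}:x\mapsto x+\gamma(x,v)v$ with $\gamma\in K^\times$ and $Kv$
free. Its determinant $d=1+\gamma(v,v)$ satisfies
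$\overline{\gamma\delta}=-\gamma\delta/d$. The next lemma is a finite version
of Levelt's construction of hypergeometric groups (see \cite{BH}).

\begin{lem} \label{lem:levelt}
 Let $c\in T$ be toral and $\rho_{\gamma,u}$ a pseudo-reflection of
 determinant $d$. Let $f\ne f_c$ be the characteristic polynomial of a toral
 element of determinant $d\det c$. Then there is $v\in E^\times$ with
 $(v,v)=(u,u)$ such that $c\rho_{\gamma,v}$ has characteristic polynomial $f$.
\end{lem}

\begin{proof}
Compare the two expansions
$$\frac{\det(z-c\rho_{\gamma,v})}{f_c(z)}
   =1-\Tr_{E/K}\frac{\gamma\delta v\bar vc}{z-c},\qquad
  \frac{f(z)}{f_c(z)}=1+\Tr_{E/K}\frac{f(c)}{f_c'(c)(z-c)}.$$
We need $\gamma\delta v\bar v$ to equal the unit $\xi=-f(c)/(cf_c'(c))$. Both
$f$ and $f_c$ satisfy $z^N\bar f(1/z)=f(z)/f(0)$. This gives
$\overline{f(c)}=c^{-N}f(c)/f(0)$ and
$\overline{cf_c'(c)}=-c^{1-N}f_c'(c)/f_c(0)$, so $\bar\xi=-\xi/d$. Thus
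$\xi/(\gamma\delta)$ lies in $E_0^\times$ and is a norm. Setting $z=0$ gives
$1+\gamma(v,v)=d$.
\end{proof}

In the linear and unitary cases $g_0$ is a product of $s$ pseudo-reflections.
Indeed there is $x$ such that $(x,w)$ is a unit for $w=(g_0-1)x$. The
pseudo-reflection with vector $w$ sending $x$ to $g_0x$ agrees with $g_0$ on
$\ker(g_0-1)\oplus Kx$, and induction applies. The conclusion also holds in
the symplectic case unless $g_0$ is an involution \cite[\S2.1]{OM}.

\begin{lem} \label{lem:chain}
 Let $N$ be large. Suppose that $g_0$ is a product of $s\le N/90$
 pseudo-reflections, where $s$ is the rank of $g_0-1$, and that $\la\ne1$ if
 $s=1$. Then there are toral elements $c,c'$ such that
 \begin{enumerate}[\rm(a)]
  \item $c^{-1}c'$ is a pseudo-reflection and $f_c\ne f_{c'}=f_{\la^{-1}b}$;
  \item $b^{-1}tc't^{-1}$ is $I$-conjugate to $g_0$ for a proportion at least
   $q^{-2s}$ of the $t\in C_I(c)$.
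 \end{enumerate}
\end{lem}

\begin{proof}
Write $g_0=\rho_{\gamma_1,u_1}\cdots\rho_{\gamma_s,u_s}$. The $u_i$ are
independent. Choose characteristic polynomials $f_0=f_b$,
$f_1,\ldots,f_s=f_{\la^{-1}b}$ of toral elements with $f_i\ne f_{i-1}$ and
$f_i(0)/f_{i-1}(0)=\det\rho_{\gamma_i,u_i}$. We construct independent vectors
$v_i$ with the same Gram matrix as the $u_i$, such that
$c_i=b\rho_{\gamma_1,v_1}\cdots\rho_{\gamma_i,v_i}$ has polynomial $f_i$.

Given $c_{i-1}$, identify $V$ with $E$ so that $c_{i-1}\in T$, and take $v$
from Lemma~\ref{lem:levelt}. Each $tv$ with $t\in T$ gives the polynomial
$f_i$. We require $(tv,v_j)=(u_i,u_j)$ for $j<i$. Detecting these conditions
by additive characters leads to the Kloosterman sums
$\sum_{t\in T}\psi(\Tr_{E/\FF_q}(ty))$ with $y\ne0$. They have absolute value
at most $2|E_0|^{1/2}$ by Weil \cite{We}. At most $2|K|^i$ values of $t$
violate independence. So the number of admissible $t$ is at least
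$$|T||K|^{1-i}-2|E_0|^{1/2}-2|K|^i\ge q^{-2s}|T|.$$
Take $c=c_{s-1}$ and $c'=c_s$. Then (b) follows from Witt's theorem.
\end{proof}

For $t$ as in (b), the element $b'=\la tc't^{-1}$ is $I$-conjugate to $b$. It
is even $G$-conjugate to $b$, because $\det T=\det I$. Writing $b'=b^a$ with
$a\in G$, we see that $[b,a]$ is $I$-conjugate to $g$. It remains to find an
element of $C_G(b)a$ which is not $r$-singular.

\subsection{The symplectic groups in odd characteristic}

\begin{prop} \label{prop:Sp}
 If $G=\Sp_N(q)$ with $q$ odd and $N$ large, then $g$ is a coprime commutator.
\end{prop}

\begin{proof}
Here $\la=1$. By Lemma~\ref{lem:easy} we may assume that $s\ge2$ and
$g^2\ne1$. Removing a hyperbolic plane fixed pointwise by $g$ if necessary, we
may assume that $4\mid N$. By Lemma~\ref{lem:chain} we may take $g=[b,a]$.

Now $T=\{\pm1\}\times T_0$ with $|T_0|=(q^{N/2}+1)/2$ odd. The Weil
representation restricts to $T$ as the sum of all linear characters except the
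one of order $2$ \cite{Ge}. So its constituent $\xi$ of degree $|T_0|-1$
restricts to $T_0$ as the regular character minus the trivial one. Hence
$\xi=\pm1$ on $r$-singular elements, while $\sum_{t\in T_0}\xi(ta)=0$. As
$|T_0|$ is odd, some $ta$ is not $r$-singular.
\end{proof}

\subsection{The linear and unitary groups}
Let $d(x)$ be the rank of $\ker(x-1)$. The function
$$\omega(x)=\varepsilon^N(\varepsilon q)^{d(x)}-(1+\varepsilon)$$
is a character of $I$. In the linear case it is the permutation character on
nonzero vectors minus $1$, and in the unitary case it is the Weil character
\cite{Ge}. Fix a unitary representation $\Theta$ affording it. On
$T\setminus\{1\}$ the character $\omega$ is a constant $\kappa=\pm1$, and
$\omega|_T$ is the regular character plus $\kappa1_T$.

The next lemma says that the eigenvectors of two neighbouring tori are nearly
orthogonal. The character sum in its proof is of the kind familiar from the
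study of Hecke eigenvectors for quantized cat maps \cite{KR}.

\begin{lem} \label{lem:overlap}
 Let $N$ be large and let $c,c'$ be toral with $f_c\ne f_{c'}$ and $c'-c$ of
 rank one. Let $e$ and $e'$ be the orthogonal projections onto the eigenspaces
 in $\Theta$ of linear characters $\theta$ of $C_I(c)$ and $\theta'$ of
 $C_I(c')$. Then $\tr(ee')\le q^{-N/10}$.
\end{lem}

\begin{proof}
We may assume that $c'\in T$. Put $k=2\lfloor N/8\rfloor$. There are
$M\ge q^{N/9}$ rational functions $R_i=h_i(z)/(z^{k/2}\bar h_i(1/z))$ whose
$2M$ numerators and denominators are pairwise coprime and irreducible of
degree $k/2$ (in each coordinate, if $K$ is not a field). Then
$R_i(c)\in C_I(c)$ and $R_i(c')\in T$. The operator
$A=M^{-1}\sum_i\bar\theta(R_i(c))\Theta(R_i(c))$ satisfies $A^*A\ge e$. Since
$\tr e'\le2$, we obtain
\begin{equation} \label{eq:amp}
 \tr(ee')\le\frac2M+\max_{R=R_i/R_j,\ i\ne j}|\tr(\Theta(R(c))e')|.
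\end{equation}

Such an $R$ has $k$ simple poles $\alpha$, with residues $r_\alpha$ say, and
$$R(c)-R(c')=\sum_\alpha r_\alpha(c'-\alpha)^{-1}(c'-c)(c-\alpha)^{-1}.$$
Write $c'-c=v\otimes\varphi$. As $f_c$ and $f_{c'}$ are coprime, $v$ is cyclic
for $c'$ and $\varphi$ is cyclic for the transpose of $c$. So for
$y=R(c)R(c')^{-1}$ the module $S=(y-1)V$ is free of rank $k$. It consists of
the vectors $p(c')h(c')^{-1}v$ with $\deg p<k$, where $h$ is the denominator
of $R$. The irreducible factors of $f_{c'}$ have degree greater than $k$.
Hence $w\in S$ satisfies $w\bar w=0$ only if $w=0$ or, in the linear case, one
of the two coordinates of $w$ is zero.

Up to a root of unity, the trace in \eqref{eq:amp} is
$|T|^{-1}\sum_{t\in T}\theta'(t)\omega(t^{-1}y)$. We have
$|\omega(y)|\le q^{N-k}+2$. For $t\ne1$, the form $H_t=B_y-B_t$ on $S$ is
skew-hermitian by \eqref{eq:wall}, and $t-1$ maps $\ker(t-y)$ isomorphically
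onto its radical. Choose $\iota\in K^\times$ with $\bar\iota=-\iota$.
Evaluating a Gauss sum gives
$$(\varepsilon q)^{d(t^{-1}y)}
  =(\varepsilon q)^{-k}\sum_{w\in S}\psi(\iota H_t(w,w)).$$
The terms with $w\bar w=0$ equal $1$. There are $2q^k-1$ of them in the linear
case and one in the unitary case. Together with the constant
$-(1+\varepsilon)$ they contribute $\pm q^{-k}$ to $\omega(t^{-1}y)$.

For any other $w$ we have $B_t(w,w)=\Tr_{E/K}(w\bar wx)$ with $x=(t-1)^{-1}$.
Here $x$ runs over the units on the affine $E_0$-line $x+\bar x=-1$, and
$t=-\bar x/x$. So $\sum_{t\ne1}\theta'(t)\psi(\iota H_t(w,w))$ is a sum over
$E_0$ of a nontrivial additive character times a multiplicative character with
modulus of degree $2$. By \cite{We} it is at most $2q^{N/2}$ in absolute
value. As $k\le N/4$, the maximum in \eqref{eq:amp} is at most
$$q^{-k}+\frac{q^{N-k}+2+2q^{k+N/2}}{q^N-1}\le5q^{-k}.$$
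The lemma follows.
\end{proof}

\begin{prop} \label{prop:SU}
 If $G=\SL_N(q)$ or $\SU_N(q)$ with $N$ large, then $g$ is a coprime
 commutator.
\end{prop}

\begin{proof}
If $s=1$ and $\la=1$, then $g$ is a transvection and Lemma~\ref{lem:easy}
applies. Otherwise take $c,c'$ from Lemma~\ref{lem:chain}. Let $P$ and $P'$ be
the projections onto the fixed spaces of $C_G(b)$ and $C_G(c')$ in $\Theta$.
They have rank at most $q+2$. For $t\in C_I(c)$ put
$P_t'=\Theta(t)P'\Theta(t)^{-1}$. With $e$ running over the eigenprojections
of $C_I(c)$, the mean of $\tr(PP_t')$ over $t$ is
$$\sum_e\tr(ePe\cdot eP'e)\le\sum_e\tr(eP)\tr(eP')\le(q+2)^2q^{-N/10},$$
by Lemma~\ref{lem:overlap}. All these traces are non-negative. So some $t$ as
in Lemma~\ref{lem:chain}(b) has
$\tr(PP'_t)\le(q+2)^2q^{2s-N/10}<1/(q+2)$.

Write $\la tc't^{-1}=b^a$ with $a\in G$. Then
$P_t'=\Theta(a)^{-1}P\Theta(a)$, and Cauchy--Schwarz gives
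$$|\tr(P\Theta(a))|^2\le(q+2)\|P\Theta(a)P\|^2=(q+2)\tr(PP_t')<1.$$
But $\tr(P\Theta(a))$ is the mean of $\omega$ on $C_G(b)a$, and
$\omega=\kappa$ on $r$-singular elements. So this coset contains an element of
order prime to $r$.
\end{proof}

\section{Orthogonal groups and symplectic groups in characteristic two}
\label{sec:orth}

Now $G=\Omega_N^{(\pm)}(q)$, or $G=\Sp_N(q)$ with $q$ even. Either $\la=1$, or
$q$ is odd and $\la=-1\notin G$. We write $g=b^{-1}b'$, where $b$ and $b'$
stabilize maximal totally singular subspaces with a large intersection. Their
characteristic polynomials can then be prescribed independently, by an
argument in the spirit of Lev \cite{Lev}.

\subsection{Two lemmas}

\begin{lem} \label{lem:hess}
 Let $A$ be an upper Hessenberg $m\times m$ matrix with nonzero subdiagonal
 entries, and let $1\le l<m$. Let $\mathcal X$ be the space of matrices
 supported on the positions $(i,j)$ with $i\le l\le j<m$. If
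 $\det(A+X)=\det A$ for all $X\in\mathcal X$, then every monic polynomial of
 degree $m$ with constant term $(-1)^m\det A$ is the characteristic polynomial
 of some $A+X$.
\end{lem}

\begin{proof}
A permutation contributing to a Hessenberg determinant is a product of cycles
on disjoint intervals. The cycle on $[i,j]$ uses the entry $(i,j)$ and
otherwise only subdiagonal entries. At most one interval contains $l$, so
$\det(z-A-X)$ is affine-linear in $X$. The coefficient of $X_{ij}$ has degree
exactly $m-1-(j-i)$, and these degrees cover $1,\ldots,m-1$.
\end{proof}

Put $S=(g_0-1)V$ and let $B$ be the Wall form of $g_0$.

\begin{lem} \label{lem:reduce}
 For large $N$, either $g$ is a coprime commutator or both of the following
 hold:
 \begin{enumerate}[\rm(a)]
  \item there are $w,w'\in S$ with $B(w,w')=0$ and $B(w,w)B(w',w')\ne0$;
  \item if $s=2$ and $\la=-1$, then $G=\Omega_N^+(q)$.
 \end{enumerate}
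\end{lem}

\begin{proof}
If $B$ is alternating, then $S$ is totally singular, $g_0\in G$ and $\la=1$.
If $s=1$, then $g$ is a symplectic transvection or the negative of a
reflection in odd dimension. Lemma~\ref{lem:easy} covers these cases. If $s=2$
and $B$ is not alternating, then (a) follows from nondegeneracy.

Suppose that $s\ge3$ and (a) fails. The nonzero quadratic form
$\phi(w)=B(w,w)$ then vanishes on the hyperplane $\ker B(w,\cdot)$ whenever
$\phi(w)\ne0$. So $\phi$ is a product of two linear forms, and is nonzero on
at most two $1$-spaces. This forces $q=2$ and $s=3$, with independent linear
forms. As $s$ is odd, $G$ is symplectic. By \eqref{eq:wall}, $S$ lies in a
nondegenerate $4$-space, so $g\in\Sp_4(2)\cong\mathfrak S_6$, with
transvections corresponding to transpositions. The odd permutations with $s=3$
have cycle types $(4)$ and $(3,2)$. They are products of three transvections,
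so their Wall forms are triangular and satisfy (a). Hence
$g\in\mathfrak A_6$, and \cite{Sh} applies.

Suppose that (a) holds and (b) fails. Then $N=2n$ by determinants, and
$G=\Omega_{2n}^-(q)$ is simple. The element $g_0\notin G$ is a product of two
reflections with different spinor norms. So $S$ is nondegenerate and $g$ is
semisimple. By Gow \cite[Thm.~2]{Gow}, a nontrivial semisimple element lies in
the product of any two regular semisimple classes. Thus $g=[b,a]$ with $b$ as
in Lemma~\ref{lem:zsig}. Identify $V$ with $\FF_{q^{2n}}$ so that $b$ is a
multiplication and $Q(v)=\Tr_{\FF_{q^n}/\FF_q}\nu(v)$, where $\nu$ is the norm
to $\FF_{q^n}$. Since $a$ preserves $Q$, the equation $\nu(av)=\nu(v)$ amounts
to $n-1$ quadratic equations in $2n$ variables. By Chevalley--Warning it has a
solution $v\ne0$. So $ta$ fixes $v$ for some multiplication $t\in\SO(V)$. One
of $\pm ta$ lies in $G$. It is reducible, hence not $r$-singular, and
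$g=[b,\pm ta]$.
\end{proof}

\subsection{The construction}

\begin{prop} \label{prop:O}
 For large $N$, the element $g$ is a coprime commutator.
\end{prop}

\begin{proof}
Assume (a) and (b) of Lemma~\ref{lem:reduce}. If $\la=1$, we set aside a
hyperbolic plane fixed pointwise by $g$ and replace $V$ by its orthogonal
complement.

\emph{Step 1: decomposing $V$.}
Choose $e,e'$ with $(g_0-1)e=w$ and $(g_0-1)e'=w'$. Take a hyperbolic
$4$-space orthogonal to $S+\langle e,e'\rangle$; it is fixed pointwise by
$g_0$. By adding independent vectors from it to $e$ and $e'$, we arrange that
$\Pi=\langle e,e'\rangle$ is totally singular and $\Pi\cap S=0$. Put
$e''=ge'$. Then
$$(e,ge)\ne0,\qquad(e',e'')\ne0,\qquad(e,e'')=0.$$
So $Y=\Pi\oplus g\Pi$ is a hyperbolic $4$-space. Write
$$V=Y\perp Z\perp(D\oplus D^*),$$
where $D=\langle d_1,\ldots,d_k\rangle$ and $D^*$ are totally singular and
orthogonal to $S$. We can do this with $2s+8\le\dim Z\le2s+12$ and with $Z$ of
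odd Witt index $n$. Then $g=\la$ on $D\oplus D^*$.

Let $x_Y'$ be an isometry of $Y$ exchanging $e$ and $e'$. Let $x_Y$ be the
isometry with $ge\mapsto e'$, $e''\mapsto e$ and $x_Y\Pi=g\Pi$. The vector
$x_Ye\in g\Pi$ is orthogonal to $e$, so $x_Y$ exchanges $\langle e\rangle$ and
$\langle e''\rangle$. Now $x_Y^{-1}x_Y'$ agrees with $g$ on $\Pi$. Hence
$$g=(x_Y^{-1}x_Y'\oplus g_Z\oplus\la)\,u,$$
where $g_Z$ is an isometry of $Z$, and $u$ lies in the unipotent radical of
the stabilizer of $\Pi$ in the isometry group of $Y\perp Z$. In the orthogonal
case $g_Z$ has Dickson invariant $0$, because $x_Y$ and $x_Y'$ each stabilize
a totally singular plane.

If $s=2$, then $S\le Y$ and $g_Z=\la$. If $s\ge3$, then $g_Z$ is not scalar.
To see this, take $0\ne v\in S\cap\Pi^\perp$. As $\Pi\cap S=0$, we have
$v\notin Y$, and $v=(g_0-1)(v_1+v_2)$ for some $v_1\in\Pi$, $v_2\in Z$. Then
$v\equiv(\la g_Z-1)v_2$ modulo $Y$, so $g_Z\ne\la$. On the other hand $\la$ is
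an eigenvalue of $g_Z$, since $\dim Z>s$.

\emph{Step 2: a first factorization.}
Write $Z=\langle z_1,\ldots,z_n,z_1',\ldots,z_n'\rangle\perp J$, with
hyperbolic pairs $z_i,z_i'$ and $J$ anisotropic. Let $U$ and $U^-$ be the
maximal unipotent subgroups belonging to the flags
$\langle z_1,\ldots,z_i\rangle$ and $\langle z_1',\ldots,z_i'\rangle$. After
conjugating $g$ by an element of $G$ supported on $Z$, we have
$g_Z=u_-hu_+$ with $u_-\in U^-$, $u_+\in U$, and $h$ diagonal and trivial on
$J$. For $s=2$ this holds by (b). For $s\ge3$ it holds by
Theorem~\ref{thm:EG}, and then $h$ may be any such element with the spinor
norm of $g_Z$. Put
$$x=x_Y\oplus u_-^{-1}\oplus1,\qquad x'=(x_Y'\oplus hu_+\oplus\la)\,u,$$
so that $g=x^{-1}x'$. Consider the maximal totally singular subspaces with
ordered bases
$$L=\langle d_1,\ldots,d_k,e,z_1',\ldots,z_n',e''\rangle,\qquad
  L'=\langle d_1,\ldots,d_k,e,z_1,\ldots,z_n,e'\rangle.$$
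They have dimension $m=k+n+2$ and meet in $L_0=D\oplus\langle e\rangle$. The
element $x$ stabilizes $L$ and is trivial on $L^\perp/L$, and likewise for
$x'$ and $L'$. Let $\Delta=\det x|_L$ and $\Delta'=\det x'|_{L'}$. Then
$\Delta\Delta'$ is a square. This is clear for even $q$, and for odd $q$ the
product represents the spinor norm of $g$.

\emph{Step 3: prescribing the characteristic polynomials.}
The spaces $M=\langle e'',z_1',\ldots,z_n'\rangle$ and
$M'=\langle e',z_1,\ldots,z_n\rangle$ are dual to each other. Let $y$ be an
isometry which is trivial on $J$, acts on $L_0$ and $M'$ by
$$d_1\mapsto\cdots\mapsto d_k\mapsto e\mapsto\mu_1d_1,\qquad
  e'\mapsto z_1\mapsto\cdots\mapsto z_n\mapsto\mu_2e',$$
and acts dually on $M$. Let $\Delta_1,\Delta_2$ be its determinants on $L_0$
and $M'$. Put $b=yx$ and $b'=yx'$. Then
$\det b|_L=\Delta_1\Delta_2^{-1}\Delta$ and
$\det b'|_{L'}=\Delta_1\Delta_2\Delta'$. Since $\Delta\Delta'$ is a square, we
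can choose $\mu_1,\mu_2$ so that both equal $1$.

We have $x'z_i\in hz_i+\langle e,e',z_1,\ldots,z_{i-1}\rangle$ and
$xz_i'\in z_i'+\langle z_1',\ldots,z_{i-1}'\rangle$. It follows that $b|_L$
and $b'|_{L'}$ are upper Hessenberg with nonzero subdiagonal. In both, the
preimage of $L_0$ is spanned by $D$ and the last basis vector.

For $d\in L_0$ and $z\in M'$, the isometry $v\mapsto v+(v,z)d-(v,d)z$ is
trivial on $L'^\perp$, and acts on $L^\perp$ as $v\mapsto v+(v,z)d$. Multiply
both $b$ and $b'$ on the left by a product of these isometries. This preserves
$b^{-1}b'$, the action of $b'$ on $L'^\perp$, and $\det b|_L$. It adds to
$b|_L$ an arbitrary element of the space $\mathcal X$ of
Lemma~\ref{lem:hess}, with $l=k+1$. Taking $z\in M$ does the same for
$b'|_{L'}$. So we may give both restrictions any one monic characteristic
polynomial $f$ of degree $m$ with $f(0)=(-1)^m$.

Write $m=m_1$ or $m=m_1+m_2$, with distinct odd $m_i\ge m/3$. Let $r_i$ be a
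Zsigmondy prime for $(q,m_i)$, and let $f$ be the product of the minimal
polynomials of one primitive $r_i$th root of unity for each $i$. As the $m_i$
are odd, $f$ is coprime to its reciprocal $f^*$. So $b$ and $b'$ are
semisimple of odd order $\prod r_i$, and lie in $G$.

\emph{Step 4: the conjugating element.}
The vector $d_1$ is cyclic for $b'$ on $L'=\ker f(b')$ and for $b$ on
$L=\ker f(b)$. Let $a:L'\to L$ be the intertwiner fixing $d_1$. Extend it
dually to $\ker f^*(b')\to\ker f^*(b)$, and by any isometry between the fixed
spaces. Then $a$ is an isometry with $b^a=b'$, so $g=[b,a]$. Moreover
$ad_i=\la^{i-1}d_i$. So the eigenvalues of $a$ other than $\pm1$ occur on
$D^\perp/D$, which has dimension at most $2s+16<m/3$. Hence the order of $a$
is prime to each $r_i$.

It remains to arrange that $a\in G$ in the orthogonal case. If $J=0$, then $a$
has Dickson invariant $0$, as $\dim L/L_0=n+1$ is even. If $J\ne0$, we achieve
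this by the choice on the fixed spaces. Now let $q$ be odd, and suppose that
$a$ has nontrivial spinor norm. If $\la=1$, we correct it by a diagonal
element on the plane set aside at the start, which introduces no $r_i$ into
the order. If $\la=-1$ and $N$ is even, we replace $a$ by $-a$.

Finally let $\la=-1$ and $N$ be odd. Then $s$ is odd, so $s\ge3$. Repeat the
construction with the first two diagonal entries of $h$ multiplied by $\mu$
and $\mu^{-1}$, for a non-square $\mu$. This multiplies two consecutive
subdiagonal entries of $b'|_{L'}$ by $\mu$ and $\mu^{-1}$, and changes no
other subdiagonal entry of either matrix. The matrix of $a:L'\to L$ is
triangular, and its diagonal entries are the ratios of the partial products of
the two subdiagonals. So its determinant changes by $\mu^{-1}$, and the spinor
norm of $a\in\SO(V)$ becomes trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
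Lift a nontrivial element of the simple group to $g\in G$. If
$s(g)\ge N/100$, apply Proposition~\ref{prop:largesupp}. Otherwise, after
multiplying $g$ by a central element, one of Propositions~\ref{prop:Sp},
\ref{prop:SU} and~\ref{prop:O} applies.
\end{proof}

\end{document}
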